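\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Squares are almost always more regular than a random set]{The squares modulo $M$ are almost always more regular than a random set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_M$ be the set of squares modulo $M$. Its stochasticity parameter $S(R_M)$ is the sum of the squared gaps between its consecutive elements. Let $s(|R_M|)$ be the mean of the same quantity over all sets of size $|R_M|$. Gabdullin proved that $S(R_M)<s(|R_M|)$ for a set of $M$ of positive lower density, and expected the opposite inequality to have positive density too. We evaluate the difference of these quantities for almost all $M$, with a power-saving error, and disprove this expectation. We show that

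a) $s(|R_M|)-S(R_M)=M(\log\log M)^{\log 2+o(1)}$ for almost all $M$;

\smallskip

b) the number of $M\leq X$ with $S(R_M)>s(|R_M|)$ lies between $X(\log\log X)^{-C}$ and $O(X(\log\log X)^{-1/35})$.

\smallskip

\noindent We also find the second term in the Poisson law of Kurlberg and Rudnick.
\end{abstract}

\maketitle

\section{Introduction}

A nonempty set $U\subseteq\Z/M\Z$ cuts the cycle into $|U|$ gaps. Arnold \cite[\S9]{Arn} proposed the sum $S(U)$ of the squares of their lengths as a test of randomness, and called it the stochasticity parameter of $U$. The benchmark is the mean of $S(U)$ over all sets with $k$ elements,
$$
s(k)=\frac{M(2M-k+1)}{k+1}
$$
(see \cite[(1.3)]{Gab}). A set with $S(U)<s(|U|)$ is more evenly spaced than a random one.

We are concerned with the set $R_M=\{a^2:a\in\Z/M\Z\}$. Write
$$
L=L_M=\frac{M}{|R_M|}
$$
for its mean gap. This is roughly $2^{\omega(M)}$, where $\omega(M)$ is the number of prime divisors of $M$. We have
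\begin{equation}\label{1.1}
s(|R_M|)=M(2L-1)+O(L^2).
\end{equation}

For the reduced residues, the moments of the gaps were bounded by Hooley \cite{Hoo} and by Montgomery and Vaughan \cite{MV}. For the squares, Garaev, Konyagin and Malykhin \cite{GKM} proved that $S(R_p)\sim s(|R_p|)$ for primes $p$. Kurlberg and Rudnick \cite{KR,Kur} showed that the normalized gaps become exponentially distributed as $\omega(M)\to\infty$, and Aryan \cite{Ary} gave an upper bound for $S(R_M)$ when $M$ is square-free. None of these results decides which of $S(R_M)$ and $s(|R_M|)$ is larger.

This question was taken up by Gabdullin \cite{Gab}. He considered square-free $M=Am$ with a normal number of prime factors, where $3\leq A\leq(\log M)^{0.1}$ and every prime factor of $m$ exceeds a large power of $\log M$. For them he proved
\begin{equation}\label{1.2}
S(R_M)=M(2L-L_A)+O(M(\log M)^{-0.4}),
\end{equation}
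so that $S(R_M)<s(|R_M|)$. These moduli have a small positive density, and he remarked that even density $0.1$ seems hard to reach by his method. He also found infinitely many $M$ with $S(R_M)>s(|R_M|)$, and expressed the belief that such $M$ have positive density.

We find the second term of $S(R_M)$ for almost all $M$. To state it, define the pair correlation of the squares by
$$
r_M(n)=\frac{L^2}{M}\,\#\{x\in\Z/M\Z:\ x,\,x+n\in R_M\},
$$
and put
$$
\D(M)=2\sum_{n\geq1}\big(1-r_M(n)\big)e^{-n/L}.
$$
For $\theta>0$, let $\Omega_\theta$ be the set of all $M\geq3$ having at least $\theta\omega(M)$ prime divisors greater than $L_M^{20}$. Nothing is assumed about the other prime divisors or about the exponents. The set $\Omega_{1/2}$ has density $1$ (see Section \ref{Sec6}).

Our main result is as follows.

\begin{theorem}\label{th1}
Let $\theta,\e>0$. For $M\in\Omega_\theta$ we have
$$
S(R_M)=s(|R_M|)-M\,\D(M)+O_{\theta,\e}\big(ML^{-1/14+\e}\big).
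$$
\end{theorem}

The quantity $\D(M)$ behaves like a weighted count of the divisors of $M$ that are smaller than the mean gap. For odd square-free $M$, Lemma \ref{lem6.1} shows that, apart from the effect of divisors close to $L$, it equals
$$
\sum_{d\mid M,\ 1<d\leq L}\ \prod_{p\mid d}\frac{p-1}{p+1}.
$$
For the moduli in \eqref{1.2} this sum is $L_A-1$, and we recover both terms of that formula. A typical $M$ has many small divisors, which leads to the following theorem.

\begin{theorem}\label{th2}
The number of $M\leq X$ with $S(R_M)\geq s(|R_M|)$ is $O(X(\log\log X)^{-1/35})$. Moreover, as $M\to\infty$ through a set of density $1$,
$$
s(|R_M|)-S(R_M)=M(\log\log M)^{\log2+o(1)}.
$$
\end{theorem}

Thus the moduli with $S(R_M)>s(|R_M|)$ have density zero. They are nevertheless plentiful, because divisors close to $L$ can reverse the sign of $\D(M)$.

\begin{theorem}\label{th3}
For every $B\geq0$ there is $C>0$ such that, for all large $X$, at least $X(\log\log X)^{-C}$ integers $M\leq X$ satisfy
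$$
S(R_M)>s(|R_M|)+BM.
$$
\end{theorem}

Theorem \ref{th1} comes from a refinement of the Poisson law. For an integer $h\geq0$, let $N(h)$ be the proportion of $x\in\Z/M\Z$ for which none of $x+1,\ldots,x+h$ lies in $R_M$. Define the $k$-point correlation
$$
W_k(h)=\frac{L^k}{M}\sum_{\substack{1\leq n_1,\ldots,n_k\leq h\\ \text{distinct}}}\#\{x\in\Z/M\Z:\ x+n_1,\ldots,x+n_k\in R_M\}.
$$

\begin{theorem}\label{th4}
Let $\theta,\e>0$. For $M\in\Omega_\theta$ and all $h\geq0$,
\begin{equation}\label{1.3}
N(h)=e^{-h/L}\Big(1+\frac{W_2(h)-h^2}{2L^2}\Big)+O_{\theta,\e}\big((h+L)^{-15/14+\e}\big).
\end{equation}
\end{theorem}

The key step holds for every modulus. It says that the pair correlation determines all the higher correlations to second order.

\begin{theorem}\label{th5}
Let $k\geq2$ and $\e>0$. For all $M\geq1$ and $h\geq1$ we have $W_2(h)-h^2\ll_\e(hL)^\e h$ and
$$
W_k(h)=h^k+\binom k2h^{k-2}\big(W_2(h)-h^2\big)+O_{k,\e}\big((hL)^\e h^{k-15/14}\big).
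$$
\end{theorem}

For square-free $M$ and $h\asymp L$, Kurlberg and Rudnick \cite{KR} obtained the correlations with relative error $L^{-1/2+\e}$. To compare $S(R_M)$ with $s(|R_M|)$ one needs a relative error smaller than $1/L$, so it is essential that $15/14>1$. We get this from a bound for the third moment of short character sums. Theorem \ref{th5} is an analogue of the formula of Montgomery and Soundararajan \cite{MS} for the lower-order terms in averages of singular series.

Several other ingredients have precedents. Expanding correlations over the divisors of $M$ and discarding the large divisors goes back to \cite{KR}; see also \cite{GK}. From \cite{Gab} we take the treatment of the large prime factors by inclusion--exclusion, and the use of Burgess' bound in this problem. Bounding large gaps by central moments is the method of \cite{Hoo,MV}. The signed measure in Section \ref{Sec2} is the first step of the Poisson--Charlier expansion (see, for example, \cite{Bar}).

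We do not obtain Theorems \ref{th1} and \ref{th4} for moduli whose prime factors are nearly all small, such as primorials. Nor do we determine the true power of $\log\log X$ between Theorems \ref{th2} and \ref{th3}.

Section \ref{Sec2} contains the proof of Theorem \ref{th5}. Small and large gaps are treated in Sections \ref{Sec3} and \ref{Sec4}, and Theorems \ref{th1} and \ref{th4} are deduced in Section \ref{Sec5}. Sections \ref{Sec6} and \ref{Sec7} are devoted to Theorems \ref{th2} and \ref{th3}.

Throughout, $\E$ denotes the mean of a periodic function of $x\in\Z$, $\chi_p$ is the Legendre symbol, and $\tau$ is the divisor function. The small number $\e$ and the constant $C$ may change from line to line. Implied constants may depend on $\e$, $\theta$ and the fixed integers $k$, $K$.

\section{Correlations of the squares}\label{Sec2}

Put $f=f_M=L\cdot1_{R_M}$, so that $\E f=1$. By the Chinese remainder theorem, $f_M$, $L_M$ and $r_M$ are the products of the corresponding objects for the prime powers $p^a\,\|\,M$. We have
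\begin{equation}\label{2.1}
1\leq L_{2^a}\leq8,\qquad \tfrac32\leq L_{p^a}\leq3\quad(p>2),\qquad L_{p^a}=2+O(1/p).
\end{equation}
For fixed $\delta>0$ and all large $p$ we have $(1-p^{-\delta})^{-1}\leq(3/2)^\e$. Hence
\begin{equation}\label{2.2}
\sum_{d\mid M}d^{-\delta}\ll_{\delta,\e}L^\e.
\end{equation}

We use two classical estimates.

\begin{lem}\label{lem2.1}
{\rm(i)} If $p$ is an odd prime and $P$ is a monic polynomial of degree $k$ with a simple root modulo $p$, then $|\E\chi_p(P(x))|\leq kp^{-1/2}$.

{\rm(ii)} If $\chi$ is a primitive character modulo $q>1$, then its sum over any $H$ consecutive integers is $\ll H^{1/2}q^{3/16+\e}$.
\end{lem}

\begin{proof}
These are the bounds of Weil and of Burgess; see \cite[Chapter 11 and Theorem 12.6]{IK}.
\end{proof}

\begin{lem}\label{lem2.2}
Let $\chi$ be a real primitive character modulo $q>1$, and let $T(x)=\sum_{i=1}^H\chi(x+i)$. Then
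$$
\E T^2\leq H,\qquad \E|T|^3\ll q^\e H^{27/14}.
$$
\end{lem}

\begin{proof}
The sum of $\chi$ over a period vanishes, so we may assume $H\leq q$. The Fourier coefficients of $\chi$ are at most $q^{-1/2}$ in size, and Parseval's identity gives the first bound. By Cauchy--Schwarz, it now suffices to show that $\E T^4\ll q^\e H^{20/7}$.

If $q\leq H^{16/7}$, then Lemma \ref{lem2.1}(ii) gives
$$
\E T^4\leq H\max T^2\ll H^2q^{3/8+\e}\leq q^\e H^{20/7}.
$$
If $q>H^{16/7}$, we expand the fourth power. All but $O(H^2)$ quadruples $(i_1,\ldots,i_4)$ have an entry, say $i_1$, that differs from the other three. Since $q$ is at most $8$ times an odd square-free number, Lemma \ref{lem2.1}(i) bounds the contribution of such a quadruple by $O(q^{-1/2+\e}\prod_{j>1}(q,i_j-i_1))$. As $\sum_{1\leq u\leq H}(q,u)\leq H\tau(q)$, we get
$$
\E T^4\ll H^2+q^{-1/2+\e}H^4\ll q^\e H^{20/7}. \qedhere
$$
\end{proof}

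Let $l\geq1$, and let $\chi$ be a real primitive character of conductor $q\geq1$. The function $\psi$ equal to $\chi(x/l)$ when $l\mid x$, and to $0$ otherwise, will be called \emph{elementary of level $lq$}. If $q>1$, then $\E\psi=0$. A product of elementary functions of coprime levels is, up to sign, elementary, and its level is the product of the levels.

\begin{lem}\label{lem2.3}
We have $f_{p^a}=1+\sum_{j=1}^ag_{p^j}$. Here $g_{p^j}$ is a linear combination, with absolutely bounded coefficients, of $1_{p^j\mid x}-p^{-j}$ and of the elementary functions of level $p^j$ with $q>1$. In particular,
$$
\E g_{p^j}=0,\qquad g_{p^j}\ll1,\qquad \E|g_{p^j}|\ll p^{1-j}.
$$
\end{lem}

\begin{proof}
A nonzero class modulo $p^a$ is a square exactly when it has the form $p^{2i}u$ with $2i<a$, where $\chi_p(u)=1$ if $p>2$, and $u\equiv1\pmod{2^{\min(3,a-2i)}}$ if $p=2$. Expand the condition on $u$ in characters. The principal character gives a multiple of $1_{p^{2i}\mid x}-1_{p^{2i+1}\mid x}$. The other characters give elementary functions with $l=p^{2i}$, $q>1$ and level dividing $p^a$. Now add $1_{p^a\mid x}$, multiply by $L_{p^a}$, group the terms by level and subtract their means. The remaining constant is $\E f_{p^a}=1$.

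For the last assertions, note that $q=p$ if $p$ is odd, and $q\in\{4,8\}$ if $p=2$. So there are at most three elementary functions with $q>1$ of each level.
\end{proof}

For $d\mid M$ put $g_d=\prod_{p^j\|d}g_{p^j}$, with $g_1=1$. Then
$$
f=\sum_{d\mid M}g_d,
$$
and $\E g_d=0$ for $d>1$. Each $g_d$ is a linear combination of elementary functions whose levels divide $d$, and the absolute values of the coefficients add up to at most $C^{\omega(d)}$.

\begin{proof}[Proof of Theorem \ref{th5}]
Write $Z=(hL)^\e$, and put
$$
d_0=h^{k^2+8},\qquad F=\sum_{d\mid M,\ d\leq d_0}g_d.
$$

We first replace $f$ by $F$. Let $n_1,\ldots,n_k\in[1,h]$ be distinct, and let $\Delta=\prod_{i<j}|n_i-n_j|\leq h^{k^2/2}$. Let $d_1,\ldots,d_k$ be divisors of $M$ with least common multiple $d$. The mean $\E\prod_ig_{d_i}(x+n_i)$ is a product of local means, one for each $p^j\,\|\,d$. We bound these as follows.
\begin{itemize}
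\item If $j\geq2$, the local mean is $\ll p^{1-j}\leq p^{-j/2}$.
\item If $j=1$ and $p\nmid2\Delta$, it is $\ll p^{-1/2}$. This follows from Lemma \ref{lem2.1}(i), since $g_p$ is a bounded multiple of $\chi_p$ plus a bounded function whose absolute value has mean $O(1/p)$.
\item If $j=1$ and $p\mid2\Delta$, it is $O(1)$.
\end{itemize}
So the whole mean is $\ll C^{\omega(d)}(\Delta/d)^{1/2}$. At most $\tau(d)^k$ tuples have a given $d$, and $C^{\omega(d)}\tau(d)^k\ll d^{1/8}$. By \eqref{2.2},
$$
\E\prod_if(x+n_i)-\E\prod_iF(x+n_i)\ll\Delta^{1/2}d_0^{-1/4}\sum_{d\mid M}d^{-1/8}\ll Zh^{-2}.
$$
The same bound holds for two points in place of $k$.

Next we study
$$
G(x)=\sum_{n=1}^h\big(F(x+n)-1\big).
$$
By \eqref{2.2},
$$
\sum_{d\mid M,\ d\leq d_0}C^{\omega(d)}\ll d_0^{2\e}\sum_{d\mid M}d^{-\e}\ll Z.
$$
Thus $F\ll Z$. Since $\E F=1$, we can also write $F-1=\sum_\psi c_\psi(\psi-\E\psi)$, where the $\psi$ are elementary of level at most $d_0$ and $\sum|c_\psi|\ll Z$. The sum $\sum_{n\leq h}(\psi(x+n)-\E\psi)$ is $O(1)$ if $q=1$. If $q>1$, it equals
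$$
\sum_{i\leq h/l}\chi\big(\lfloor x/l\rfloor+i\big)+O(1),
$$
and $\lfloor x/l\rfloor$ is uniformly distributed modulo $q$. Lemma \ref{lem2.2} and Minkowski's inequality therefore give
\begin{equation}\label{2.3}
\E G=0,\qquad G\ll Zh,\qquad \E G^2\ll Zh,\qquad \E|G|^3\ll Zh^{27/14}.
\end{equation}

Finally, let $Q(x)=\sum_{n\leq h}F(x+n)^2\ll Zh$. Only $O(h^{k-2})$ tuples in $[1,h]^k$ satisfy more than one of the equations $n_i=n_j$, $i<j$. Hence
$$
W_k(h)=\E(h+G)^k-\binom k2\E\big((h+G)^{k-2}Q\big)+O(Zh^{k-2}),
$$
and likewise $W_2(h)=h^2+\E G^2-\E Q+O(Z)$. The latter gives $W_2(h)-h^2\ll Zh$. By \eqref{2.3},
\begin{align*}
\E(h+G)^k&=h^k+\binom k2h^{k-2}\E G^2+O(Zh^{k-15/14}),\\
\E\big((h+G)^{k-2}Q\big)&=h^{k-2}\E Q+O(Zh^{k-3/2}).
\end{align*}
Combining these formulas proves the theorem.
\end{proof}

We now restate Theorem \ref{th5} in the form in which it will be used. For $h\geq1$ put
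$$
V(x)=\#\{1\leq n\leq h:x+n\in R_M\},\qquad \mu=\frac hL,\qquad \beta=\frac{W_2(h)}{h^2}-1,
$$
and define a signed measure on the integers $j\geq0$ by
$$
\pi_j=e^{-\mu}\frac{\mu^j}{j!}\Big(1+\frac\beta2\big((j-\mu)^2-j\big)\Big).
$$
This is the result of applying $1+\frac\beta2\mu^2\partial_\mu^2$ to the Poisson weights, with $\beta$ held fixed. Writing $(j)_k=j(j-1)\cdots(j-k+1)$, we therefore have
\begin{equation}\label{2.4}
\sum_j\pi_j(j)_k=\mu^k\Big(1+\binom k2\beta\Big),\qquad
\sum_j\pi_jy^j=e^{-\mu(1-y)}\Big(1+\frac\beta2\mu^2(1-y)^2\Big).
\end{equation}

\begin{cor}\label{cor2.4}
Let $M,h\geq1$, let $Z=(hL)^\e$, and let $K\geq0$ be a fixed integer. Then
\begin{gather}
\E(V-\mu)^K=\sum_j\pi_j(j-\mu)^K+O\big(Zh^{-15/14}\mu^3(1+\mu)^{K-3}\big),\label{2.5}\\
\sum_j|\pi_j|\,|j-\mu|^K\ll Z(1+\mu)^{K/2}.\label{2.6}
\end{gather}
The error term in \eqref{2.5} is absent for $K\leq2$.
\end{cor}

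\begin{proof}
We have $\E(V)_k=L^{-k}W_k(h)$. By Theorem \ref{th5} and \eqref{2.4}, this differs from $\sum_j\pi_j(j)_k$ by $O(Zh^{-15/14}\mu^k)$. For $k\leq2$ the difference is zero. Also $(j-\mu)^K=\sum_{k\leq K}c_k(j)_k$ with $c_k\ll(1+\mu)^{K-k}$. This gives \eqref{2.5}.

The $i$-th absolute central moment of the Poisson distribution is $O_i((1+\mu)^{i/2})$. So the left side of \eqref{2.6} is $\ll(1+\mu)^{K/2}(1+|\beta|(1+\mu))$. It remains to note that $\beta\ll Z/h$ and $1+\mu\leq2h$.
\end{proof}

\section{Small gaps}\label{Sec3}

In this section $M\in\Omega_\theta$ and $L$ is large. Write $M=Am$, where $m$ is the product of the prime powers $p^a\,\|\,M$ with $p>L^{20}$. Put $\sigma=L_m$. Then $L=L_A\sigma$, and \eqref{2.1} gives $\omega(M)\ll\log L$ and
\begin{equation}\label{3.1}
\sigma\geq(3/2)^{\theta\omega(M)}\gg L^{\theta/3}.
\end{equation}

The first lemma is a variant of \cite[Lemma 2.3]{Gab}. It says that the squares modulo $m$ act on a short interval like independent trials with success probability $1/\sigma$.

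\begin{lem}\label{lem3.1}
Let $\B$ be a set of integers in $[1,L^2]$. The proportion of $x\in\Z/m\Z$ with $(x+\B)\cap R_m=\varnothing$ is
$$
(1-1/\sigma)^{|\B|}+O(L^{-2}).
$$
\end{lem}

\begin{proof}
Let $k_0=\lceil8\log L\rceil$ and $k\leq k_0$, and let $n_1,\ldots,n_k\in[1,L^2]$ be distinct. If $p^a\,\|\,m$, then the $n_i$ are distinct modulo $p$, and $1_{R_{p^a}}(x)=(1+\chi_p(x))/2$ unless $p\mid x$. By Lemma \ref{lem2.1}(i) and \eqref{2.1},
$$
\E\prod_if_{p^a}(x+n_i)=1+O(k2^kp^{-1/2}),
$$
with an absolute implied constant. Since $2^k\ll L^{5.6}$ and $p>L^{20}$, multiplying over $p$ gives
\begin{equation}\label{3.2}
\E\prod_if_m(x+n_i)=1+O(L^{-4}).
\end{equation}

Let $b=|\B|$ and $b_0=\lceil2\sigma\log L\rceil$. Suppose first that $b\leq b_0$. By \eqref{3.2}, the $k$-th term of the inclusion--exclusion formula for our proportion is $\binom bk\sigma^{-k}(1+O(L^{-4}))$. The $k$-th term of the formula for $(1-1/\sigma)^b$ is $\binom bk\sigma^{-k}$. Truncate both at $k_0$ by the Bonferroni inequalities. The difference is
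$$
\ll L^{-4}e^{b/\sigma}+\Big(\frac{eb}{\sigma k_0}\Big)^{k_0}\ll L^{-2}+0.7^{\,8\log L}\ll L^{-2}.
$$
If $b>b_0$, we pass to a subset of size $b_0$ and find that both quantities are $O(L^{-2})$.
\end{proof}

\begin{cor}\label{cor3.2}
For every $\e>0$ there is $\eta=\eta(\theta,\e)\in(0,1)$ such that \eqref{1.3} holds for $h\leq L^{1+\eta}$.
\end{cor}

\begin{proof}
The case $h=0$ is trivial. For $h\geq1$, let $V$, $\mu$, $\beta$, $\pi_j$ be the objects of Section \ref{Sec2} for the modulus $A$. Put $\lambda=h/L$ and $y=1-1/\sigma$, so that $\mu=\lambda\sigma$. Fix $x$ modulo $A$, and apply Lemma \ref{lem3.1} to $\B=\{1\leq n\leq h:x+n\in R_A\}$. Averaging over $x$, we obtain
$$
N(h)=\E y^V+O(L^{-2}).
$$

Fix an even $K\geq\max(4,12/\theta)$. Then $\sigma^{-K/2}\ll L^{-2}$ by \eqref{3.1}. Let $u=-\log y\leq2/\sigma$. By Taylor's formula, for all $j\geq0$,
$$
y^j=y^\mu\sum_{i<K}\frac{(-u)^i}{i!}(j-\mu)^i+O\big(\sigma^{-K}(j-\mu)^K\big).
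$$
We average this identity in two ways, with $j=V(x)$ and against $\pi_j$, and subtract the results. To the terms with $i<K$ we apply \eqref{2.5}, and to the remainders we apply \eqref{2.5} and \eqref{2.6}. Since $(1+\mu)/\sigma\leq1+\lambda$, this gives
\begin{align*}
\E y^V-\sum_j\pi_jy^j&\ll L^\e h^{-15/14}\lambda^3(1+\lambda)^{K-3}+L^\e\sigma^{-K/2}(1+\lambda)^{K/2}\\
&\ll L^{-15/14+\e}(1+\lambda)^K.
\end{align*}
If $\eta\leq\e/K$, the last expression is $\ll L^{-15/14+2\e}$, which is $\ll(h+L)^{-15/14+3\e}$.

By \eqref{2.4}, $\sum_j\pi_jy^j=e^{-\lambda}(1+\beta\lambda^2/2)$. This is the main term of \eqref{1.3}, but with $W_2(h)$ formed for $A$ instead of $M$. By \eqref{3.2}, these two values of $W_2(h)$ agree up to a factor $1+O(L^{-4})$, and $W_2(h)\leq Lh^2$. So the replacement costs $O(L^{-3})$.
\end{proof}

\section{Large gaps}\label{Sec4}

The following bound needs no assumption on the modulus.

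\begin{lem}\label{lem4.1}
Let $\eta>0$. For all $M$ and all $h>L^{1+\eta}$ we have $N(h)\ll_{\eta,\e}h^{-15/14+\e}$.
\end{lem}

\begin{proof}
We apply Corollary \ref{cor2.4} to the modulus $M$. Here $\mu=h/L\geq h^{\eta/(1+\eta)}$. Since $N(h)$ is the proportion of $x$ with $V(x)=0$, for even $K$ we have
$$
N(h)\leq\mu^{-K}\E(V-\mu)^K\ll h^\e\big(\mu^{-K/2}+h^{-15/14}\big).
$$
It remains to take $K\geq4(1+\eta)/\eta$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th4}}\label{Sec5}

Take $\eta$ from Corollary \ref{cor3.2}. For $h\leq L^{1+\eta}$, formula \eqref{1.3} follows from that corollary if $L$ is large, and is trivial if $L$ is bounded. For $h>L^{1+\eta}$, its main term is $O(h^{-2})$, because $W_2(h)\leq Lh^2$ and $h/L\geq h^{\eta/(1+\eta)}$. In this range the formula follows from Lemma \ref{lem4.1}. This proves Theorem \ref{th4}.

A gap of length $\ell$ contributes $(\ell-h)_+$ to $MN(h)$, where $t_+=\max(t,0)$. As $\sum_{h\geq0}(\ell-h)_+=\ell(\ell+1)/2$, we have
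\begin{equation}\label{5.1}
S(R_M)=M\Big(2\sum_{h\geq0}N(h)-1\Big).
\end{equation}
We substitute \eqref{1.3}. The error terms add up to $O(L^{-1/14+\e})$. For the main terms we use
$$
\sum_{h\geq0}e^{-h/L}=L+\frac12+O(1/L),\qquad \kappa:=\sum_{h\geq0}he^{-h/L}=L^2+O(1),
$$
and
$$
W_2(h)-h^2=-h+2\sum_{n\geq1}(h-n)_+\big(r_M(n)-1\big).
$$
Since $\sum_h(h-n)_+e^{-h/L}=\kappa e^{-n/L}$, it follows that
$$
\sum_{h\geq0}e^{-h/L}\big(W_2(h)-h^2\big)=-\kappa\big(1+\D(M)\big).
$$
By Theorem \ref{th5} the left side is $O(L^{2+\e})$, so $\D(M)\ll L^\e$. Therefore
$$
\sum_{h\geq0}N(h)=L-\tfrac12\D(M)+O(L^{-1/14+\e}).
$$
Theorem \ref{th1} now follows from \eqref{5.1} and \eqref{1.1}, since $L\ll M^\e$.

\section{The second term for almost all moduli}\label{Sec6}

Let $\widehat f(\xi)=\E f(x)e^{-2\pi ix\xi}$. For $d\mid M$ define
$$
\rho_d(n)=\sum_{\substack{b\bmod d\\(b,d)=1}}|\widehat f(b/d)|^2e^{2\pi ibn/d},\qquad w(d)=\rho_d(0)\geq0.
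$$
Then $r_M=\sum_{d\mid M}\rho_d$ and $\rho_1=1$. Also $\rho_d=\prod_{p^j\|d}\rho_{p^j}$, where $\rho_{p^j}$ is formed from $f_{p^a}$ with $p^a\,\|\,M$. In particular,
\begin{equation}\label{6.1}
\sum_{d\mid A}w(d)=r_A(0)=L_A\qquad\text{if $A\mid M$ and $(A,M/A)=1$.}
\end{equation}

\begin{lem}\label{lem6.1}
There is an absolute integer constant $c$ such that, for all $M$,
$$
\D(M)=\sum_{d\mid M,\ 1<d\leq L}w(d)+O\bigg(\sum_{d\mid M}\tau(d)^c\min\Big(\frac dL,\frac Ld\Big)\bigg).
$$
\end{lem}

\begin{proof}
An elementary function of level $p^j$ with $q>1$ has its Fourier coefficients at fractions with denominator exactly $p^j$, and they have size $q^{1/2}p^{-j}$. The nonzero coefficients of $1_{p^i\mid x}$ equal $p^{-i}$ and occur at denominators dividing $p^i$. Lemma \ref{lem2.3} therefore gives
\begin{equation}\label{6.2}
\widehat{f_{p^a}}(b/p^j)\ll p^{1/2-j}\qquad(p\nmid b,\ j\geq1).
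\end{equation}
Hence $\rho_{p^j}(n)\ll p^{1-j}$. We claim that also
\begin{equation}\label{6.3}
\rho_{p^j}(n)\ll(p^j,n)/p^j.
\end{equation}

The function $f_{p^a}$ is invariant under multiplication of $x$ by the square of a unit. So the coefficient in \eqref{6.2} depends only on $\chi_p(b)$ if $p>2$, and only on $b$ modulo $8$ if $p=2$. It follows that $\rho_{p^j}(n)=0$ unless $p^{j-1}\mid n$ (for $p>2$) or $2^j\mid8n$ (for $p=2$). This proves \eqref{6.3}, except when $p>2$, $j=1$ and $p\nmid n$. In that case the coefficient is a bounded multiple of the corresponding coefficient of $\chi_p$, up to an error $O(1/p)$. Its squared modulus thus has the form $\alpha+\alpha'\chi_p(b)$ with $\alpha\ll p^{-1}$ and $\alpha'\ll p^{-3/2}$. Summing over $b$ and using the size of the Gauss sum, we get $\rho_p(n)\ll1/p$, as claimed.

Now let $y=e^{-1/L}$. We have $\D(M)=\sum_{d\mid M,\,d>1}\D_d$, where $\D_d=-2\sum_{n\geq1}\rho_d(n)y^n$. For $d>L$, \eqref{6.3} gives
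$$
\D_d\ll\frac{C^{\omega(d)}}d\sum_{l\mid d}l\sum_{n\geq1}y^{ln}\ll C^{\omega(d)}\tau(d)\frac Ld.
$$
For $1<d\leq L$ we use the fact that $\rho_d$ is even, together with \eqref{6.2}:
\begin{align*}
w(d)-\D_d=\sum_{n\in\Z}\rho_d(n)y^{|n|}&=\sum_{(b,d)=1}|\widehat f(b/d)|^2\frac{1-y^2}{|1-ye^{2\pi ib/d}|^2}\\
&\ll\frac{C^{\omega(d)}}{dL}\sum_{b=1}^{d-1}\frac1{\sin^2(\pi b/d)}\ll C^{\omega(d)}\frac dL.
\end{align*}
Since $2^{\omega(d)}\leq\tau(d)$, the lemma follows.
\end{proof}

We need the following result of Ford \cite[Theorem 1]{For}.

\begin{lem}\label{lem6.2}
Let $z_1\leq X^{1/2}$ be large, and let $z_2=z_1^{1+u}$ satisfy $2z_1\leq z_2\leq z_1^2$. The number of $M\leq X$ with a divisor in $(z_1,z_2]$ is $O(Xu^\delta)$, where $\delta=1-(1+\log\log2)/\log2=0.0860\ldots$
\end{lem}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $X$ be large, and put
$$
Y=\log\log X,\qquad z_1=2^Ye^{-Y^{2/3}},\qquad z_2=2^Ye^{Y^{2/3}},\qquad \gamma=\frac1{\log z_2}.
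$$
Consider the following conditions on $M\leq X$.
\begin{itemize}
\item[(i)] $|\omega(M)-Y|\leq Y^{2/3}/2$.
\item[(ii)] At most $Y/3$ primes $p\leq z_2^{20}$ divide $M$.
\item[(iii)] $M$ has no divisor in $(z_1,z_2]$.
\item[(iv)] $\sum_{d\mid M}\tau(d)^cd^{-\gamma}\leq Y^{2^c+1}$.
\item[(v)] $p\,\|\,M$ for some odd prime $p\leq z_1$.
\end{itemize}
Condition (i) fails for $O(XY^{-1/3})$ integers, by Tur\'an's inequality. The quantity in (ii) has mean $O(\log Y)$, and the sum in (iv) has mean at most $\zeta(1+\gamma)^{2^c}\ll Y^{2^c}$. So these two conditions fail for $O(XY^{-1}\log Y)$ integers. Condition (iii) fails for $O(XY^{-\delta/3})$ integers by Lemma \ref{lem6.2}. Condition (v) fails for $O(X/\log z_1)=O(X/Y)$ integers, by the standard upper bound for sums of nonnegative multiplicative functions \cite[Theorem 01]{HT}. Since $\delta/3>1/35$, all five conditions hold with $O(XY^{-1/35})$ exceptions.

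Let $M$ satisfy (i)--(v). By \eqref{2.1}, $\log L=\omega(M)\log2+O(\log Y)$. Hence (i) gives
$$
\frac{z_1}L\leq e^{-Y^{2/3}/2},\qquad \frac L{z_2}\leq e^{-Y^{2/3}/2}.
$$
Together with (i) and (ii), this shows that $M\in\Omega_{1/2}$. For $d\leq z_1$ we have $d^{-\gamma}\geq1/e$, and for $d>z_2$ we have $z_2/d\leq ed^{-\gamma}$. By (iii), every divisor $d$ of $M$ therefore satisfies
$$
\min(d/L,\,L/d)\ll e^{-Y^{2/3}/2}d^{-\gamma}.
$$
So by (iv) the error term in Lemma \ref{lem6.1} is $o(1)$. Theorem \ref{th1} now gives
\begin{equation}\label{6.4}
\frac{s(|R_M|)-S(R_M)}M=\sum_{d\mid M,\ 1<d\leq z_1}w(d)+o(1).
\end{equation}
For the prime $p$ in (v) we have $w(p)=L_p-1\geq1/2$. Thus \eqref{6.4} is positive, which proves the first assertion.

For the second, let $A_0$ and $A_2$ be the largest divisors of $M$ composed of primes at most $e^{Y/\log Y}$ and at most $z_2$, respectively. The mean of $\log A_0$ over $M\leq X$ is $O(Y/\log Y)$. Hence $A_0\leq z_1$ for all but $o(X)$ values of $M$. For these values, \eqref{6.1} shows that the sum in \eqref{6.4} lies between $L_{A_0}-1$ and $L_{A_2}-1$. By the Tur\'an--Kubilius inequality, both $\omega(A_0)$ and $\omega(A_2)$ are $(1+o(1))\log Y$, again with $o(X)$ exceptions. By \eqref{2.1}, both $L_{A_0}$ and $L_{A_2}$ are then $Y^{\log2+o(1)}$. This completes the proof.
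\end{proof}

\section{Moduli with a large stochasticity parameter}\label{Sec7}

We now prove Theorem \ref{th3}. For an odd prime $p$ we have $1_{R_p}(x)=\frac12(1+\chi_p(x)+1_{p\mid x})$. A direct computation gives $r_p(0)=2p/(p+1)$ and
$$
r_p(n)=\frac{p\,(p+1+\chi_p(n)+\chi_p(-n))}{(p+1)^2}\qquad(p\nmid n).
$$
In particular, $r_p(1)=1+1/p+O(p^{-2})$ for $p\equiv1\pmod4$, while
\begin{equation}\label{7.1}
r_p(n)=\frac p{p+1}\big(1+1_{p\mid n}\big)\qquad\text{for }p\equiv3\pmod4.
\end{equation}

Fix a product $A$ of distinct primes $p\equiv1\pmod4$ for which $r_A(1)\geq2e^3$. The function $r_A$ is periodic with mean $1$. By partial summation, there is a constant $C_A>0$ such that
\begin{equation}\label{7.2}
\sum_{n\geq1}r_A(n)e^{-n/L}\geq L-C_A\qquad\text{for all real }L\geq1.
\end{equation}
Fix an integer $J\geq C_A+B+1$. In this section the implied constants may depend on $A$ and $J$.

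Let $X$ be large, $Y=\log\log X$ and $z=(\log X)^{30}$. We consider the moduli
$$
M=Aq_1\cdots q_J\,m
$$
of the following shape. The number $m$ is square-free, its prime factors exceed $z$, and $t=\omega(m)$ lies in $[Y/2,2Y]$. The numbers $q_1<\dots<q_J$ are primes in $(L_0,2L_0]$, where $L_0=2^{J+t}L_A$, and
$$
q_j\equiv3\pmod4,\qquad q_j\equiv1\pmod A.
$$
Then $L=L_M\leq L_0$ and $L\sim L_0$, so $1\leq q_j/L\leq3$. Also $L_0^{20}\ll(\log X)^{28}$, and hence $M\in\Omega_{1/2}$.

Put $y=e^{-1/L}$. By \eqref{3.2}, $r_m(n)=1+O(L^{-4})$ for $1\leq n<L^2$. Since $r_M(n)\leq L$, larger $n$ contribute $o(1)$ to the sums below. Using \eqref{7.1}, we find
\begin{align*}
\sum_{n\geq1}r_M(n)y^n&=\sum_{n\geq1}r_A(n)y^n\prod_{j=1}^Jr_{q_j}(n)+o(1)\\
&\geq\Big(1-\frac JL\Big)\Big(\sum_{n\geq1}r_A(n)y^n+\sum_{j=1}^Jr_A(q_j)y^{q_j}\Big)+o(1).
\end{align*}
Here $r_A(q_j)y^{q_j}\geq r_A(1)e^{-3}\geq2$. By \eqref{7.2}, the right side is at least $L+J-C_A+o(1)$. Since $\sum_{n\geq1}y^n\leq L$, we obtain
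$$
\D(M)\leq-2(J-C_A)+o(1)\leq-2B-2+o(1).
$$
By Theorem \ref{th1}, $S(R_M)>s(|R_M|)+BM$ when $X$ is large.

It remains to count these moduli. Let $\mathcal M$ be the set of square-free $m_1\leq X^{1/3}$ whose prime factors exceed $z$ and for which $Y/2\leq\omega(m_1)\leq3Y/2$. We claim that
\begin{equation}\label{7.3}
\sum_{m_1\in\mathcal M}\frac1{m_1}\gg\frac{\log X}Y.
\end{equation}
To see this, select each prime $p\in(z,X^{1/12}]$ independently with probability $1/(p+1)$, and let $m_1$ be the product of the selected primes. A given product occurs with probability
$$
\frac1{m_1}\prod_{z<p\leq X^{1/12}}\Big(1+\frac1p\Big)^{-1}\asymp\frac{Y}{m_1\log X}.
$$
The mean of $\log m_1$ is at most $(1/12+o(1))\log X$. The variable $\omega(m_1)$ has mean $Y+O(\log Y)$ and variance at most $Y$. By the inequalities of Markov and Chebyshev, $m_1\in\mathcal M$ with probability at least $1/2$. This proves \eqref{7.3}.

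Now take $m=m_1P$, where $m_1\in\mathcal M$ and $P$ is a prime with
$$
X^{1/2}<P\leq\frac X{Aq_1\cdots q_Jm_1}.
$$
The number $L_0$ depends only on $m_1$, and $\log L_0\asymp Y$. By the prime number theorem for progressions modulo $4A$, the sum of $1/(q_1\cdots q_J)$ over the admissible tuples is $\gg Y^{-J}$. Different choices give different $M$. So the number of $M\leq X$ that we have constructed is
$$
\gg\frac X{Y^J\log X}\sum_{m_1\in\mathcal M}\frac1{m_1}\gg\frac X{Y^{J+1}}.
$$
Theorem \ref{th3} follows with $C=J+2$.

\end{document}
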